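\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\rv}{\mathrm{rv}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{Optimal Lipschitz extensions of definable functions\\ over valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Hensel minimal fields over which Kirszbraun's theorem holds definably. Let $K$ be a 1-h-minimal field with valuation ring $\cO$, and consider definable families of Lipschitz functions on subsets of $K^n$, indexed by $K$ and its leading term sorts. We prove that all such families extend definably to $K^n$ with the same Lipschitz constant if and only if $\cO/N\cO$ is finite for every integer $N\geq1$. This condition always holds in residue characteristic zero. The extension theorem also holds in every $P$-minimal field with definable Skolem functions. Over $\CC_p$ and over the maximal unramified extension of $\Q_p$, it fails even for a single function of two variables.
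\end{abstract}

\section{Introduction}

Kirszbraun's theorem \cite{Kir} extends a Lipschitz map from a subset of Euclidean space to the whole space without increasing its Lipschitz constant. Aschenbrenner and Fischer \cite{AF} showed in 2010 that this can be done definably, and Aschenbrenner asked for a non-Archimedean counterpart. Kuijpers \cite{Kui} gave one for semi-algebraic and subanalytic families of functions of one $p$-adic variable. He asked about several variables and about $P$-minimal structures. Cluckers and Martin \cite{CM} settled the first question, and asked in turn about $\R((t))$, $\CC((t))$ and algebraically closed valued fields.

The natural setting for these fields is the Hensel minimality of Cluckers, Halupczok, Rideau-Kikuchi and Vermeulen \cite{CHR,CHRV}. In residue characteristic zero, Nowak \cite{Now2} obtained definable extensions at the cost of a larger constant. The constant is multiplied by any prescribed $\epsilon>1$ if the value group is dense. If there is a least value $\epsilon>1$ and the domain has dimension $k\geq2$, it is multiplied by $\epsilon^{2^{k-2}}$. For Henselian fields of rank one, Problem 3 of \cite{Now1} asks whether the constant can be preserved.

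We prove that, over a 1-h-minimal field, the constant can be preserved in all definable families exactly when the residue characteristic is zero, or it is $p$ and $\cO/p\cO$ is finite (Theorem \ref{main}). Over the remaining fields a definable Lipschitz extension still exists, but the loss in the constant can exceed any given power of $\abs{p}^{-1}$. We also show that $P$-minimal fields with definable Skolem functions become 1-h-minimal after naming constants (Theorem \ref{pmin}). This answers Kuijpers' second question for such fields, in any number of variables. A further consequence is an extension theorem over $\mathbb{F}_q((t))$ in large characteristic (Corollary \ref{uniform}).

The proof in \cite{CM} goes through Lipschitz retractions, which need not exist in our generality (Remark \ref{retraction}). We instead cover the graph of a function by the graph of a finite-valued Lipschitz map defined on all of $K^n$. A first construction averages the values of this map, and it loses nothing in residue characteristic zero. A second construction removes the loss when $\cO/p\cO$ is finite.

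\section{Preliminary definitions and facts}

Let $K$ be a nontrivially valued field of characteristic zero, in a language containing that of valued fields. We write $\cO$ for the valuation ring, $\cM$ for its maximal ideal, and $\abs{\cdot}$ for the valuation, which is written multiplicatively and may have any rank. We give $K^n$ the maximum norm and put $B(a,r)=\{x:\abs{x-a}<r\}$. Lipschitz constants are elements of $\abs{K^\times}$. The letter $N$ always denotes a positive integer, and $\rv_N$ is the natural map from $K$ to $\RV_N=K^\times/(1+N\cM)\cup\{0\}$.

\emph{Definable} means definable with parameters. A \emph{definable family} is a definable function $f:S\subset K^n\times Y\to K^s$, where $Y\subset K^r\times\RV_N^t$ is definable. Its members are written $f_y:S_y\to K^s$. The family is \emph{$\lambda$-Lipschitz} if every $f_y$ is.

For values $\alpha,\beta$, write $\alpha\preceq\beta$ if $\abs{N}\alpha\leq\beta$ for some $N$. Write $\alpha\asymp\beta$ if $\alpha\preceq\beta\preceq\alpha$, and $\alpha\prec\beta$ if $\beta\preceq\alpha$ fails. A function is \emph{roughly Lipschitz} if it is $\abs{N}^{-1}$-Lipschitz for some $N$. In residue characteristic zero these notions reduce to $\leq$, $=$, $<$ and $1$-Lipschitz.

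Fix a sufficiently saturated elementary extension $\UU$ of $K$. For a small set $A\subset\UU$, let $\cl{A}\subset\UU$ be its model-theoretic algebraic closure, and let $A^+$ be the union of $A$ and all the sorts $\RV_N$ of $\UU$. In particular, \emph{every element of the value group may serve as a parameter in an $A^+$-definition}.

\begin{definition}
For $a\in\UU^n$ put $L_i=\cl{A\cup\{a_l:l\neq i\}}$. The tuple $a$ is \emph{independent} over $A$ if $a_i\notin L_i$ for all $i$. In that case an \emph{$A$-ball around $a$} is a ball $B(a,\abs{N}\abs{a_i-c})$ with $1\leq i\leq n$ and $c\in L_i$.
\end{definition}

We call $K$ \emph{1-h-minimal} if its theory is. Examples are all Henselian fields of characteristic zero, their expansions by analytic structures, and power-bounded $T$-convex fields \cite[Section 6]{CHR}. The next theorem contains all that we use about this notion. It collects Definition 2.2.1, Theorem 2.2.8, Lemma 2.3.1 and the generic differentiability of Section 3.1 from \cite{CHRV}. Condition (T1) is stated pointwise, which is equivalent to the form given there by compactness.

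\begin{theorem}[\cite{CHR,CHRV}]\label{hmin}
The field $K$ is 1-h-minimal if and only if the following hold for every small $A$ and every $A^+$-definable $g:\UU\to\UU$.
\begin{description}
\item[(T1)] For each $a\notin\cl{A}$ there are an $A$-ball $D$ around $a$, some $\mu\in\abs{\UU}$ and some $N$ such that, for all $x,x'\in D$,
\[\abs{N}\mu\abs{x-x'}\leq\abs{g(x)-g(x')}\leq\abs{N}^{-1}\mu\abs{x-x'}.\]
\item[(T2)] Only finitely many fibers of $g$ are infinite.
\end{description}
If $K$ is 1-h-minimal, the following hold as well.
\begin{description}
\item[(P)] An $A^+$-definable subset of $\UU$ that contains a point $a\notin\cl{A}$ contains an $A$-ball around $a$.
\item[(C)] The $A^+$-definable elements of $\UU$ are exactly those of $\cl{A}$.
\item[(D)] Every definable function $\UU^n\to\UU$ is differentiable on a dense open set.
\end{description}
\end{theorem}

Except in Theorem \ref{pmin}, we assume that $K$ is 1-h-minimal. This is preserved by naming elements of $K$. By (P), finite $A^+$-definable sets lie in $\cl{A}$. Hence (C) and (T2) give the exchange property for $\cl{\cdot}$. By (C) and saturation, a definable map from a subset of $\RV_N^t$ to the field has finite image, and the size of the image is bounded in definable families.

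In the next three lemmas, $a\in\UU^n$ is independent over $A$, and $e_1,\dots,e_n$ is the standard basis. By (C), every $b\in\cl{Aa}$ equals $f(a)$ for an $A^+$-definable $f:\UU^n\to\UU$. By (D) and part (1) below, $f$ is differentiable at $a$ and its germ at $a$ depends only on $b$. We write $\partial_ib$ for its partial derivatives at $a$, and $\nabla b$ for its gradient there.

\begin{lemma}\label{box}
\begin{enumerate}
\item[(1)] Every $A^+$-definable set $X\subset\UU^n$ with $a\in X$ contains an $A$-ball around $a$.
\item[(2)] If $b=f(a)$ as above and $\abs{\nabla b}\preceq1$, then $f$ is roughly Lipschitz on an $A$-ball around $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $X_0=X$. Suppose that $X_{i-1}$ is $A^+$-definable and contains $a$. By (P) over $L_i$, there is $r_i=\abs{N_i}\abs{a_i-c_i}$, with $c_i\in L_i$, such that $a$ belongs to
\[X_i=\{x: x+te_i\in X_{i-1}\text{ whenever }\abs{t}<r_i\}.\]
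As $r_i$ is an admissible parameter, $X_i$ is again $A^+$-definable. From $a\in X_n$ we get $B(a,\min_ir_i)\subset X$.

(2) Apply (T1) over each $L_i$, noting that $\mu\asymp\abs{\partial_ib}$. This gives $N$ and an $A$-ball $B(a,r)$ such that the condition
\[\abs{f(x+te_i)-f(x)}\leq\abs{N}^{-1}\abs{t}\quad\text{for all $i$ and all }\abs{t}<r\]
holds at $x=a$. By (1), it holds throughout an $A$-ball $D\subset B(a,r)$. Changing one coordinate at a time shows that $f$ is $\abs{N}^{-1}$-Lipschitz on $D$.
\end{proof}

\begin{lemma}\label{distance}
Let $b\in\cl{Aa}$ and $1\leq i\leq n$.
\begin{enumerate}
\item[(1)] There is $c\in L_i$ with $\abs{\partial_ib}\abs{a_i-c}\preceq\abs{b}$.
\item[(2)] For every $c\in L_i$ there is $d\in L_i$ with $\abs{b-d}\preceq\abs{\partial_ib}\abs{a_i-c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $\partial_ib\neq0$, so that $b\neq0$. Write $b=g(a_i)$ with $g$ definable over $L_i^+$. Apply (T1) to $g$, and (P) to the set where $\rv_1(g)=\rv_1(b)$. We obtain $c\in L_i$ and $N$ such that
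\[\abs{N}\abs{\partial_ib}\abs{t-a_i}\leq\abs{g(t)-b}<\abs{b}\quad\text{whenever }\abs{t-a_i}<\abs{N}\abs{a_i-c}.\]
The point $t=a_i+b/(N\partial_ib)$ therefore lies outside this range, which gives the claim.

(2) If $b\in L_i$, take $d=b$. Otherwise $a_i-c\in\cl{L_ib}$ by exchange, and the derivative of $a_i-c$ with respect to $b$ is $1/\partial_ib$ by the chain rule. Apply (1) to the element $a_i-c$ and the one-term tuple $b$ over $L_i$.
\end{proof}

The following is a pointwise substitute for cell decomposition with Lipschitz centers. The idea of exchanging a steep center with a coordinate comes from \cite{CCL}; see also \cite{CH,CHR}.

\begin{lemma}\label{center}
For every $i$ and $c\in L_i$ there are $j$ and $\tilde c\in L_j$ such that $\abs{\nabla\tilde c}\leq1$ and $\abs{a_j-\tilde c}\preceq\abs{a_i-c}$.
\end{lemma}

\begin{proof}
Let $c\in\cl{Aa_J}$ with $i\notin J$, and use induction on the size of $J$. If $\abs{\nabla c}\leq1$ there is nothing to prove. Otherwise choose $j\in J$ with $\abs{\partial_jc}=\abs{\nabla c}>1$, and put $J'=J\setminus\{j\}$. Then $(c,a_{J'})$ is independent over $A$, and $a_j=h(c,a_{J'})$ for an $A^+$-definable $h$. The partial derivatives of $h$ at $(c,a_{J'})$ are $1/\partial_jc$ and $-\partial_lc/\partial_jc$ for $l\in J'$. They have norm at most $1$.

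By (P) and (T1) over $Aa_{J'}$, there is a ball $D=B(c,\abs{N}\abs{c-d})$, with $d\in\cl{Aa_{J'}}$, such that $h(\cdot,a_{J'})$ is roughly Lipschitz on $D$ and $h$ has a gradient of norm at most $1$ at every point of $D\times\{a_{J'}\}$. If $a_i\in D$, then $\tilde c=h(a_i,a_{J'})$ works. If $a_i\notin D$, then $\abs{a_i-d}\preceq\abs{a_i-c}$, and we apply the induction hypothesis to $d$.
\end{proof}

\begin{lemma}\label{chart}
Let $a\in\UU^n$ be arbitrary. There are a coordinate projection $\mathrm{pr}$ and an $A^+$-definable map $h$ such that $u=\mathrm{pr}(a)$ is independent over $A$, $a=h(u)$, and $\abs{h(u')-a}\leq\abs{u'-u}$ for $u'$ near $u$. Moreover, there is an $A$-definable set $V\ni a$ such that $x=h(\mathrm{pr}(x))$ for all $x\in V$ near $a$.
\end{lemma}

\begin{proof}
Among the maximal independent subtuples of $a$, choose $u$ so that its Jacobian determinant with respect to a fixed such subtuple has maximal norm. Then $\abs{\partial a_j/\partial u_i}\leq1$ for all $i,j$, since otherwise replacing $u_i$ by $a_j$ would increase that norm. Write $a=h(u)$. Differentiability of $h$ at $u$ gives the inequality.

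As $a$ is algebraic over $Au$, it lies in an $A$-definable set $V$ on which $\mathrm{pr}$ has finite fibers. Write the fiber over $u$ as $\{h_1(u),\dots,h_k(u)\}$, with distinct entries, where the $h_l$ are $A^+$-definable and $h_1=h$. By Lemma \ref{box}, the same maps describe the fibers over all points near $u$. They are continuous at $u$, so only $h$ contributes points near $a$.
\end{proof}

We end this section by bringing $P$-minimal fields, in the sense of Haskell and Macpherson \cite{HM}, into this framework.

\begin{theorem}\label{pmin}
A $P$-minimal field $K$ with definable Skolem functions is 1-h-minimal once its elements are named by constants.
\end{theorem}

\begin{proof}
We use three known results.
\begin{itemize}
\item Algebraic closure has the exchange property \cite{HM}. This gives (T2).
\item The value group $\Gamma$ is a stably embedded pure $\mathbb{Z}$-group, and its definable functions are piecewise linear \cite{Clu}.
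\item Given finitely many definable functions $g_i(w,x)$, with $x$ a single variable, there is a finite partition into cells with definable centers $c(w)$, on each of which the $\abs{g_i(w,x)}$ depend only on $w$ and $\abs{x-c(w)}$. This is \cite[Theorem D]{CD}, which builds on \cite{DH}.
\end{itemize}
Let $\pi$ be a uniformizer and $q$ the size of the residue field. Angular components are definable, so parameters from $\RV_N$ can be replaced by parameters from $\Gamma$. Fix $a\notin\cl{A}$.

We first prove (P). An $A^+$-definable subset of $\UU$ is a fiber of an $A$-definable set $Z\subset\UU\times\Gamma^t$. The definable closure of $Aa$ is an elementary substructure. Hence $Z_a\subset\Gamma^t$ is given by a Presburger formula with parameters $\abs{g_1(a)},\dots,\abs{g_l(a)}$, where the $g_i$ are $A$-definable. Let $g_0$ be the indicator function of the set of $x$ for which $Z_x$ has the corresponding description. Preparing $g_0,\dots,g_l$ shows that $Z_x=Z_a$ on an $A$-ball around $a$. This proves (P).

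Let $P$ be the intersection of all $A$-balls around $a$. By (P), all points of $P$ lie in the same $A^+$-definable sets; we call this \emph{homogeneity}. Let $g$ be $A^+$-definable and $b=g(a)$. By homogeneity and saturation, (T1) follows once we find $\mu$ with
\begin{equation}\label{rough}
\abs{g(x)-b}\asymp\mu\abs{x-a}\quad\text{for all }x\in P.
\end{equation}
If $b\in\cl{A}$, then $g$ is constant on $P$. Otherwise (T2) and (P) give $a\in\cl{Ab}$. So $a$ is an $A$-definable function of $b$, and $g$ is injective on $P$.

Let $R$ be the set of $r\in\Gamma$ such that the closed ball of radius $r$ around $a$ lies in $P$, and let $E_r$ be the image of that ball under $g$. It is infinite, so it contains a ball, and it is a proper subset of $\UU$ by injectivity. By homogeneity, every point of $E_r$ lies in a maximal closed subball of $E_r$, and these all have the same radius $\iota(r)$. The same holds, with the same $\iota(r)$, for the image of any closed ball of radius $r$ in $P$. By cell decomposition, a semi-algebraic subset of $\UU$ has only finitely many maximal balls of a given radius. By saturation, each of these images thus consists of at most $\nu$ balls, for an integer $\nu$ independent of $r$.

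We claim that
\begin{equation}\label{diameter}
\abs{t}\preceq\iota(r)\quad\text{whenever }z,z+t\in E_r.
\end{equation}
Suppose not, and put $N=\nu!$. By homogeneity, for every $z'\in E_r$ there is $z''\in E_r$ with $\rv_N(z''-z')=\rv_N(t)$. Iterating gives $z_0,\dots,z_\nu\in E_r$ with $\abs{z_i-z_j}=\abs{(i-j)t}>\iota(r)$ for $i\neq j$. These lie in $\nu+1$ different balls, a contradiction.

For a natural number $j$, cut the ball of radius $r$ into $q^j$ balls of radius $\abs{\pi}^jr$. This writes $E_r$ as a disjoint union of between $q^j$ and $\nu q^j$ balls of radius $\iota(\abs{\pi}^jr)$. Hence $\varphi(r)=\iota(r)/r$ satisfies
\begin{equation}\label{count}
\varphi(\abs{\pi}^jr)=\abs{\pi}^k\varphi(r)\quad\text{for an integer $k$ with }\nu^{-1}\leq q^k\leq\nu.
\end{equation}
Now $\varphi$ is the restriction of a piecewise linear function to the convex set $R$. By \eqref{count}, it is constant on each piece that meets $R$ in an infinite set, so it takes finitely many values. For $r_0\in R$, the set $\{r\leq r_0:\varphi(r)\asymp\varphi(r_0)\}$ is therefore definable. It contains $r_0$ and is closed under multiplication by $\abs{\pi}$, so it contains all $r\leq r_0$ by induction in $\Gamma$. Thus $\iota(r)\asymp\mu r$ on $R$ for some $\mu$. Finally, if $x\in P$ and $\abs{x-a}=r\neq0$, then injectivity and \eqref{diameter} give $\iota(\abs{\pi}r)<\abs{g(x)-b}\preceq\iota(r)$. This proves \eqref{rough}.
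\end{proof}

\section{Existence of Lipschitz extensions}

Our main result is the following dichotomy.

\begin{theorem}\label{main}
Let $K$ be 1-h-minimal.
\begin{enumerate}
\item[(1)] Suppose that $\cO/N\cO$ is finite for every $N$. Then every $\lambda$-Lipschitz definable family $f:S\subset K^n\times Y\to K^s$ extends to a $\lambda$-Lipschitz definable family $\tilde f:K^n\times Y\to K^s$.
\item[(2)] Otherwise, every such family has a $\lambda\abs{N}^{-1}$-Lipschitz definable extension for some $N$. However, no single $N$ works for all families, even when $n=s=1$.
\end{enumerate}
\end{theorem}

Together with Theorem \ref{pmin}, this gives:

\begin{corollary}
The conclusion of Theorem \ref{main}(1) holds in every $P$-minimal field with definable Skolem functions.
\end{corollary}

\begin{remark}\label{reduce}
Dividing $f$ by an element of norm $\lambda$ and treating its coordinates separately, we may assume $\lambda=1$ and $s=1$.
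\end{remark}

We begin by explaining how to get an extension from a finite-valued Lipschitz map that covers $f$ (Lemma \ref{glue}). We then construct such a map (Theorem \ref{cover}) and deduce an extension with a possibly larger constant (Theorem \ref{lossy}). After that we prove part (1) of Theorem \ref{main}. The negative assertion in part (2) is proved in Section \ref{negative}.

\begin{definition}
An \emph{$m$-valued map} $\Phi$ on $W\subset K^n$ assigns to each $x\in W$ a nonempty set $\Phi(x)\subset K$ with at most $m$ elements. It is \emph{$\lambda$-Lipschitz} if, for all $x,x'\in W$ and $z\in\Phi(x)$, there is $z'\in\Phi(x')$ with $\abs{z-z'}\leq\lambda\abs{x-x'}$. It \emph{covers} a function $f:X\subset W\to K$ if $f(x)\in\Phi(x)$ for all $x\in X$.
\end{definition}

Arithmetic means are used in \cite{Now2} to avoid choices from finite sets. We need an iterated version. Put $\beta(\{z\})=z$. A finite set $Z\subset K$ with at least two points splits into classes $Z_1,\dots,Z_l$, with $l\geq2$, under the equivalence relation $\abs{z-z'}<\diam Z$. Put
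\[\beta(Z)=\frac{\beta(Z_1)+\dots+\beta(Z_l)}{l},\qquad\eta_m=\abs{m!}^m.\]
Clearly $\beta$ commutes with translations, and it is definable on sets of bounded size.

\begin{lemma}\label{mean}
Let $Z,Z'\subset K$ be nonempty sets with at most $m$ points each. If every point of either set is within distance $r$ of the other set, then $\abs{\beta(Z)-\beta(Z')}\leq r/\eta_m$. In particular, $\abs{\beta(Z)-z}\leq\diam Z/\eta_m$ for $z\in Z$.
\end{lemma}

\begin{proof}
We use induction on $m$, noting that $\eta_m\leq\abs{l}\eta_{m-1}$ for $1\leq l\leq m$. The element $\beta(Z)$ is an affine combination of the points of $Z$ with coefficients of norm at most $1/\eta_m$. If $\diam Z\leq r$, then $\diam(Z\cup Z')\leq r$ and the claim follows. If $\diam Z>r$, then $Z'$ has the same diameter, and the classes of $Z$ and $Z'$ correspond bijectively. The induction hypothesis applies to each corresponding pair.
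\end{proof}

The second assertion below is the gluing lemma of Kuijpers \cite{Kui}; see also \cite{CM,Now2}.

\begin{lemma}[Gluing]\label{glue}
Let $f:X\subset K^n\to K$ be $\lambda$-Lipschitz and covered by an $m$-valued $\lambda$-Lipschitz map $\Phi$ on $K^n$. Then $f$ has a $\lambda/\eta_m$-Lipschitz extension to $K^n$. If $\Phi=\{F_1,\dots,F_m\}$ for $\lambda$-Lipschitz functions $F_i$, then $f$ has a $\lambda$-Lipschitz extension. Both extensions are uniformly definable from the data.
\end{lemma}

\begin{proof}
For $a\in X$, let $D_a(x)$ be the closed ball of radius $\lambda\abs{x-a}$ around $f(a)$, and put $D(x)=\bigcap_{a\in X}D_a(x)$. For fixed $x$ these balls form a chain, because $f$ is $\lambda$-Lipschitz. Each of them meets the finite set $\Phi(x)$, because $f(a)\in\Phi(a)$. So $\Psi(x)=\Phi(x)\cap D(x)$ is nonempty, and it equals $\{f(x)\}$ for $x\in X$.

Let $\abs{x-x'}=r$. There are two cases.
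\begin{description}
\item[Case 1: $\abs{x-a}\leq r$ for some $a\in X$.] Then $\Psi(x)\cup\Psi(x')$ lies in the closed ball of radius $\lambda r$ around $f(a)$.
\item[Case 2: $\abs{x-a}>r$ for all $a\in X$.] Then $D(x)=D(x')$, and this set is a union of closed balls of radius $\lambda r$.
\end{description}
It follows that $\Psi$ is $\lambda$-Lipschitz, so $\beta\circ\Psi$ is the first extension. For the second, send $x$ to $F_i(x)$, where $i$ is least with $F_i(x)\in D(x)$. This is $\lambda$-Lipschitz, since in Case 2 the same index is chosen at $x$ and at $x'$.
\end{proof}

The central step turns a bound on the gradient at one point into a global Lipschitz function.

\begin{proposition}\label{key}
Let $a\in\UU^n$ be independent over $A$, and let $b\in\cl{Aa}$ satisfy $\abs{\nabla b}\preceq1$. Then $b=F(a)$ for an $A^+$-definable roughly Lipschitz function $F:\UU^n\to\UU$.
\end{proposition}

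\begin{proof}
We use induction on $n$. The case $n=0$ is (C). Write $b=f(a)$. By Lemma \ref{box}, $f$ is roughly Lipschitz on an $A$-ball $D=B(a,r)$. We claim that, after permuting the coordinates, there is $d\in L_n$ with
\begin{equation}\label{approx}
\abs{\nabla d}\preceq1\quad\text{and}\quad\abs{b-d}\preceq r.
\end{equation}
Write $\hat x=(x_1,\dots,x_{n-1})$.
\begin{description}
\item[Case 1: $\abs{a_j-c}\prec r$ for some $j$ and some $c\in L_j$.]
By Lemma \ref{center} we may assume $\abs{\nabla c}\leq1$, and we arrange $j=n$. Write $c=C(\hat a)$ with $C$ definable over $A^+$, and put $d=f(\hat a,c)$. Since $(\hat a,c)\in D$, we have $\abs{b-d}\preceq r$. For $\hat x$ near $\hat a$, the point $(\hat x,C(\hat x))$ lies in $D$ at distance $\abs{\hat x-\hat a}$ from $(\hat a,c)$. As $f$ is roughly Lipschitz on $D$, this gives $\abs{\nabla d}\preceq1$.
\item[Case 2: $r\preceq\abs{a_j-c}$ for all $j$ and all $c\in L_j$.]
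Lemma \ref{distance}(1) then gives
\begin{equation}\label{cauchy}
r\abs{\nabla g}\preceq\abs{g}\quad\text{for all }g\in\cl{Aa}.
\end{equation}
Since $D$ is an $A$-ball, we can arrange that $r\asymp\abs{a_n-c}$ for some $c\in L_n$. Lemma \ref{distance}(2) provides $d\in L_n$ with $\abs{b-d}\preceq r$. By \eqref{cauchy} we get $\abs{\nabla(b-d)}\preceq1$, and hence $\abs{\nabla d}\preceq1$.
\end{description}
This proves \eqref{approx}. By induction, $d=E(\hat a)$ for an $A^+$-definable roughly Lipschitz function $E$ on $\UU^{n-1}$. For a suitable $N$, the function $G(x)=N\cdot(f(x)-E(\hat x))$ is $1$-Lipschitz on $D$ and satisfies $\abs{G(a)}\leq r$. Let
\[X=\{x\in\UU^n: G(x)\neq0\text{ and $G$ is $1$-Lipschitz on }B(x,\abs{G(x)})\},\]
and let $G^*$ equal $G$ on $X$ and $0$ elsewhere. Then $G^*(a)=G(a)$.

We check that $G^*$ is $1$-Lipschitz. If $x\in X$ and $\abs{x'-x}<\abs{G(x)}$, then $\abs{G(x')}=\abs{G(x)}$. So $x'\in X$, and $\abs{G^*(x)-G^*(x')}\leq\abs{x-x'}$. The same holds with $x$ and $x'$ interchanged. For all other pairs we have $\abs{x-x'}\geq\max\{\abs{G^*(x)},\abs{G^*(x')}\}$, which suffices. Now take $F(x)=E(\hat x)+G^*(x)/N$.
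\end{proof}

The hypothesis of the next theorem is only local, as in the piecewise Lipschitz theorems of \cite{CCL,CH,CHR}.

\begin{theorem}\label{cover}
Let $f:S\subset K^n\times Y\to K$ be a definable family. Suppose that, for every $(x,y)\in S$, we have $\abs{f_y(x')-f_y(x)}\leq\abs{x'-x}$ for all $x'\in S_y$ near $x$. Then there are $m$, $N$ and a definable family $(\Phi_y)_{y\in Y}$ of $m$-valued $\abs{N}^{-1}$-Lipschitz maps on $K^n$ such that $\Phi_y$ covers $f_y$. This family is definable over the same parameters as $f$.
\end{theorem}

\begin{proof}
Name the parameters and pass to $\UU$. Fix $(a,y)\in S$, and let $A$ be the set of field coordinates of $y$, so that $f_y$ is $A^+$-definable. Take $u$ and $h$ from Lemma \ref{chart}. By Lemma \ref{box}, $h$ maps a neighborhood of $u$ into $S_y$. So the gradient of $f_y\circ h$ at $u$ has norm at most $1$. Apply Proposition \ref{key} to $u$ and compose with $\mathrm{pr}$. This gives an $A^+$-definable $\abs{N}^{-1}$-Lipschitz function $F$ on $\UU^n$ with $F(a)=f_y(a)$.

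The function $F$ belongs to a $\emptyset$-definable family $(F_{y',\xi})$, where $y'\in Y$ and $\xi$ runs over a product of leading term sorts, and it occurs for $y'=y$. Replace by zero every member that is not $\abs{N}^{-1}$-Lipschitz, and let $\Phi_{y'}(x)$ be the set of all values $F_{y',\xi}(x)$ as $\xi$ varies. By the comments after Theorem \ref{hmin}, these sets are finite and of bounded size. Each $\Phi_{y'}$ is $\abs{N}^{-1}$-Lipschitz.

The $\emptyset$-definable set $\{(x,y')\in S:f_{y'}(x)\in\Phi_{y'}(x)\}$ contains $(a,y)$. By compactness, finitely many sets obtained in this way cover $S$. We take the pointwise union of the corresponding maps.
\end{proof}

\begin{theorem}\label{lossy}
Every $1$-Lipschitz definable family $f:S\subset K^n\times Y\to K^s$ extends, for some $N$, to an $\abs{N}^{-1}$-Lipschitz family on $K^n\times Y$ that is definable over the same parameters.
\end{theorem}

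\begin{proof}
Apply Theorem \ref{cover} and then Lemma \ref{glue} to each coordinate of $f$.
\end{proof}

In residue characteristic zero we have $\abs{N}=1$, so Theorem \ref{main}(1) is proved in that case. Since no parameters were added, the result is uniform in the field.

\begin{corollary}\label{uniform}
For every formula $\phi(x,z,y)$ in the language of valued fields, there are a formula $\psi(x,z,y)$ and an integer $p_0$ with the following property. Let $k$ be a Henselian valued field of residue characteristic $0$ or greater than $p_0$, for instance $\Q_p$ or $\mathbb{F}_{p^e}((t))$ with $p>p_0$. Whenever $\phi(\cdot,\cdot,y)$ defines a $1$-Lipschitz function on a subset of $k^n$, the formula $\psi(\cdot,\cdot,y)$ defines a $1$-Lipschitz extension of it to $k^n$.
\end{corollary}

\begin{proof}
A single sentence expresses that a given $\psi$ works in $k$. By Theorem \ref{lossy} and compactness, there are $\psi_1,\dots,\psi_l$ and $p_0$ such that some $\psi_i$ works in each such $k$. Let $\psi$ use the first one that works.
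\end{proof}

In residue characteristic $p$, averaging may increase distances. The next lemma avoids any loss, provided that the covering map varies slowly enough.

\begin{lemma}\label{slow}
Suppose that the residue characteristic is $p>0$ and that $\cO/p\cO$ is finite. For each $m$ there is a positive integer $k_m$ with the following property. Let $X\subset W\subset K^n$, and let $f:X\to K$ be $1$-Lipschitz and covered by an $m$-valued $\abs{k_m}$-Lipschitz map $\Phi$ on $W$. Then $f$ has a $1$-Lipschitz extension $F:W\to K$. It is uniformly definable from $W$, $f$ and $\Phi$, with parameters that depend only on $m$ and $n$.
\end{lemma}

\begin{proof}
For $m=1$ take $k_1=1$ and $F=\Phi$. For $m>1$ put $\eta=\eta_m$ and $k_m=(m!)^{m(m+2)}k_{m-1}$. The function $\beta\circ\Phi$ is $\varepsilon$-Lipschitz, where $\varepsilon=\eta^{m+1}\abs{k_{m-1}}$. Subtracting it from $f$ and from $\Phi$, we may assume that $\Phi$ is $\varepsilon$-Lipschitz and $\beta\circ\Phi=0$. Put $\rho(x)=\max\{\abs{z}:z\in\Phi(x)\}$. By Lemma \ref{mean}, $\diam\Phi(x)\geq\eta\rho(x)$.

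\emph{Step 1: reduction to one ball.} Put $F=0$ where $\rho=0$. If $\rho(x)>0$, then $\rho$ is constant on $W\cap B(x,\rho(x))$, so these sets partition $\{\rho>0\}$. Two points $x,x'$ that do not lie in a common part satisfy $\abs{x-x'}\geq\max\{\rho(x),\rho(x')\}$. It therefore suffices to construct, on each part, a $1$-Lipschitz extension with $\abs{F}\leq\rho$. So assume that $\rho$ is constant and that $W$ lies in an open ball $B$ of radius $\rho$.

\emph{Step 2: choice of a scale.} The points of $\Phi(x)$ determine at most $m-1$ nonzero distances. Let $\delta$ be the first of $\eta,\eta^2,\dots,\eta^m$ such that none of these distances lies in $[\eta\delta\rho,\delta\rho)$. As $\Phi$ moves by less than $\eta^{m+1}\rho$ on $W$, the value $\delta$ does not depend on $x$.

Call the open balls of radius $\delta\rho$ in $B$ \emph{tiles}, and those in $\{z\in K:\abs{z}\leq\rho\}$ \emph{targets}. Both form finite ultrametric spaces, in which the distance between two different balls is the distance between their points. If a target $T$ meets one $\Phi(x)$, it meets all of them. In that case $\Phi\cap T$ is an $(m-1)$-valued $\varepsilon$-Lipschitz map. Its values have diameter less than $\eta\delta\rho$, so $\beta(\Phi(x)\cap T)\in T$.

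The function $f$ induces a partial $1$-Lipschitz map $\theta$ from tiles to targets. We claim that $\theta$ extends definably to a $1$-Lipschitz map $\tilde\theta$ on all tiles, whose values are values of $\theta$ or the target containing $0$.

\emph{Step 3: proof of the claim.} Choosing a point of $B$ and an element of norm $\rho$ identifies the tiles with $(\cM/I)^n$ and the targets with $\cO/I$, where $I=B(0,\delta)$. Different choices are related by the group $G$ of pairs $\sigma=(u,v)\in\cO^\times\times\cM^n$. It acts isometrically, by $\sigma z=uz+v$ on tiles and by $\sigma w=uw$ on targets. Any rule $\theta\mapsto\tilde\theta$ on these finite sets is a finite table, and so it is definable from representatives of $\cO/I$. If the rule is $G$-equivariant, its output does not depend on the choices. Hence it suffices to extend one $\theta$ in each $G$-orbit equivariantly for its stabilizer $H$.

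If $\theta$ is empty, take $\tilde\theta=0$. Otherwise let $\tilde\theta$ be a maximal $H$-equivariant $1$-Lipschitz partial extension with permitted values. Suppose that a tile $z$ is outside its domain. Let $z_0$ be a nearest point of the domain and $w_0=\tilde\theta(z_0)$. Put $w=0$ if $\abs{w_0}\leq\abs{z-z_0}$, and $w=w_0$ otherwise. By the choice of $z_0$, we have $\abs{w-\tilde\theta(z_1)}\leq\abs{z-z_1}$ for all $z_1$ in the domain. We also have
\[\abs{\sigma w-w}\leq\abs{\sigma z-z}\quad\text{for all }\sigma=(u,v)\in H.\]
Indeed, if $\sigma w\neq w$, then $w=w_0\neq0$ and
\[\abs{\sigma z_0-z_0}\geq\abs{\sigma w_0-w_0}=\abs{u-1}\abs{w_0}>\abs{u-1}\abs{z-z_0}.\]
Since $\sigma z-z=(\sigma z_0-z_0)+(u-1)(z-z_0)$, it follows that $\abs{\sigma z-z}=\abs{\sigma z_0-z_0}$, as needed. Thus $\sigma z\mapsto\sigma w$ is well defined on the $H$-orbit of $z$, and it enlarges $\tilde\theta$. This contradicts maximality and proves the claim.

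\emph{Step 4: the extension.} Let $C$ be a tile and $T=\tilde\theta(C)$. If $C$ meets $X$, define $F$ on $C\cap W$ by the induction hypothesis, applied to $\Phi\cap T$. If $C$ misses $X$, put $F=0$ when $0\in T$, and $F(x)=\beta(\Phi(x)\cap T)$ when $0\notin T$. In each case $F$ is $1$-Lipschitz on $C\cap W$ and maps it into $T$. As $\tilde\theta$ is $1$-Lipschitz, so is $F$ on $W$, and $\abs{F}\leq\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By Remark \ref{reduce} and Theorem \ref{lossy}, we may assume that $\lambda=s=1$ and that the residue characteristic is positive. By the second assertion of Lemma \ref{glue}, we may treat the members of a finite definable cover of $S$ separately.

We first reduce to the case that, for each $(x,y)\in S$, there is $v\in\cO^n$ with
\begin{equation}\label{diff}
f_y(x')-f_y(x)-v\cdot(x'-x)=o(\abs{x'-x})\quad\text{as }x'\to x\text{ in }S_y.
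\end{equation}
Name the parameters. Take a point $(a,y)$ of $S$ in $\UU$, and let $A,u,h$ be as in the proof of Theorem \ref{cover}. Let $V$ be given by Lemma \ref{chart}; it is the member $V_y$ of a $\emptyset$-definable family. Since $f_y\circ h$ is differentiable at $u$ with gradient of norm at most $1$, the restriction of $f_y$ to $S_y\cap V_y$ satisfies \eqref{diff} at $a$. The pairs $(x,y')$ such that the restriction of $f_{y'}$ to $S_{y'}\cap V_{y'}$ satisfies \eqref{diff} at $x$ form a $\emptyset$-definable set containing $(a,y)$. Finitely many such sets cover $S$, which gives the reduction.

Now regard $v\in\cO^n$ and $z\in K^\times$ as additional parameters. Let $S_{y,v,z}$ be the set of $x\in S_y$ such that
\[\abs{f_y(x')-f_y(x)-v\cdot(x'-x)}\leq\abs{z}\abs{x'-x}\quad\text{for all }x'\in S_y\text{ near }x.\]
Theorem \ref{cover} applies to the family of functions $(f_y(x)-v\cdot x)/z$ on $S_{y,v,z}$. It gives covering maps $\Phi_{y,v,z}$ that are $m$-valued and $\abs{N}^{-1}$-Lipschitz, where \emph{$m$ and $N$ do not depend on $v$ or $z$}.

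We can therefore choose $z=Nk_m$. The $1$-Lipschitz function $f_y(x)-v\cdot x$ on $S_{y,v,z}$ is then covered by the $\abs{k_m}$-Lipschitz map $z\Phi_{y,v,z}$. Apply Lemma \ref{slow} and add $v\cdot x$ back. This gives a $1$-Lipschitz function on $K^n$, definable uniformly in $y$, that agrees with $f_y$ on $S_{y,v,z}$. By \eqref{diff}, these sets cover $S_y$ as $v$ runs through representatives of the finite set $(\cO/z\cO)^n$. The second assertion of Lemma \ref{glue} finishes the proof.
\end{proof}

\section{Non-existence of Lipschitz extensions}\label{negative}

Throughout this section the residue characteristic is $p>0$, except in the final remarks. The binomial theorem shows that, if $\varpi\in\cM$ divides $p$, then
\begin{equation}\label{frobenius}
\abs{x^{p^j}-x'^{p^j}}\leq\abs{\varpi}^j\abs{x-x'}\quad\text{for }x,x'\in\cO\text{ with }x\equiv x'\bmod\varpi.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(2)]
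The positive assertion is Theorem \ref{lossy}. For the negative one, note that $\cO/p\cO$ is infinite. Fix $j\geq1$. Let $Y=\rv_p(\cO\setminus\{0\})$, $S_y=\rv_p^{-1}(y)$ and $f_y(x)=x^{p^j}/p^j$. This family is $1$-Lipschitz by \eqref{frobenius}. Suppose that it has a definable $\abs{p}^{1-j}$-Lipschitz extension $\tilde f$. Comparing the values at $0$ and at $x$ gives
\[p^j\tilde f(0,\rv_p(x))\equiv x^{p^j}\bmod p\cO\quad\text{for all nonzero }x\in\cO.\]
The left-hand side takes finitely many values, because it is a definable function on a subset of $\RV_p$. So the endomorphism $x\mapsto x^{p^j}$ of $\cO/p\cO$ has finite image. Hence the residue field is finite, and only a finite number $\nu$ of values $\gamma\leq1$ satisfy $\gamma^{p^j}>\abs{p}$. For any values $\gamma_0>\dots>\gamma_\nu$ we then have $(\gamma_\nu/\gamma_0)^{p^j}\leq\abs{p}$. Consequently, at most $p^j\nu+1$ values lie in $[\abs{p},1]$. This makes $\cO/p\cO$ finite, a contradiction.
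\end{proof}

That argument uses a family indexed by a leading term sort. Over the maximal unramified extension of $\Q_p$ and over $\CC_p$, a single function suffices.

\begin{proposition}\label{single}
Let $K$ be a Henselian field of mixed characteristic, in the pure language of valued fields. Assume one of the following.
\begin{enumerate}
\item[(a)] The residue field is infinite, $\cM=\varpi\cO$, $\tau=\varpi$, and $j\geq1$ is arbitrary.
\item[(b)] The field $K$ is algebraically closed, $\varpi^{p^2}=\tau=p$, and $j=1$.
\end{enumerate}
Then $f(x,w)=x^{p^j}/\varpi^j$ is $1$-Lipschitz on
\[X=\{(x,w)\in\cO\times K:\tau\varpi^jw\equiv x^{p^{j+1}}\bmod\tau\cO\},\]
but it has no definable $\Lambda$-Lipschitz extension to $K^2$ with $\Lambda<\abs{\varpi}^{-j}$.
\end{proposition}

\begin{proof}
Take $(x,w),(x',w')\in X$. If $x\equiv x'\bmod\varpi$, the Lipschitz inequality follows from \eqref{frobenius}. If not, then $x^{p^{j+1}}\not\equiv x'^{p^{j+1}}\bmod\tau$. So $\abs{w-w'}>\abs{\varpi}^{-j}$, and this exceeds the norm of every value of $f$.

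Suppose that $F$ is an extension as in the statement. In an elementary extension of $K$, choose integral elements $x,u$ whose residues $\bar x,\bar u$ are algebraically independent over the residue field $k$ of $K$. Put $t=x^{p^{j+1}}+\tau u$ and $b=\varpi^jF(0,t/(\tau\varpi^j))$. Then $b$ is definable over $K(t)$, and
\[\abs{b-x^{p^j}}\leq\abs{\varpi}^j\Lambda<1.\]

In case (a), $b$ is algebraic over $K(t)$, since Henselian fields of characteristic zero are algebraically bounded \cite{vdD}. By \eqref{frobenius}, $b^p\equiv x^{p^{j+1}}\bmod\varpi^2$, so $(t-b^p)/\varpi$ has residue $\bar u$. The residue field of $K(t,b)$ thus contains $\bar x^{p^j}$ and $\bar u$. This is impossible, because $K(t,b)$ has transcendence degree one over $K$.

In case (b), the definable closure of $K(t)$ is its Henselization. Its residue field is $k(\bar x^{p^2})$, which does not contain $\bar b=\bar x^p$.
\end{proof}

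\begin{remark}\label{retraction}
Cluckers and Martin \cite{CM} prove that closed subanalytic $p$-adic sets are definable Lipschitz retracts of affine space. The analogous statement for other fields is asked about in \cite{CM,Now2}. It is false over $K=\CC((t))$ for every Lipschitz constant, although Theorem \ref{main}(1) holds there. Suppose that $R$ is a definable Lipschitz retraction of $K^2$ onto $\{(x,w):wx^2=1\}$. Pass to the Hahn field $K((s^{\Q}))$ with the composite valuation, an elementary extension by the Ax--Kochen--Ershov theorem. Comparison with the fixed point $(s^{1/2},1/s)$ shows that the second coordinate of $R(0,1/s)$ has $s$-order $-1$. So its first coordinate has $s$-order $1/2$. But this coordinate is fixed by the automorphism $s^\gamma\mapsto e^{2\pi i\gamma}s^\gamma$, so it lies in $K((s))$, a contradiction.
\end{remark}

\begin{remark}
Three questions are not settled here. The first is whether the extension theorem holds in $P$-minimal fields without definable Skolem functions, which exist by \cite{CN}. The second is whether it holds for all definable functions over a fixed field $\mathbb{F}_q((t))$. The third is which of the fields in Theorem \ref{main}(2), beyond those of Proposition \ref{single}, admit a counterexample consisting of a single function.
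\end{remark}

\begin{thebibliography}{99}

\bibitem{AF} M.~Aschenbrenner and A.~Fischer, Definable versions of theorems by Kirszbraun and Helly, \emph{Proc. Lond. Math. Soc.} 102 (2011).

\bibitem{Clu} R.~Cluckers, Presburger sets and $P$-minimal fields, \emph{J. Symb. Log.} 68 (2003).

\bibitem{CCL} R.~Cluckers, G.~Comte and F.~Loeser, Lipschitz continuity properties for $p$-adic semi-algebraic and subanalytic functions, \emph{Geom. Funct. Anal.} 20 (2010).

\bibitem{CH} R.~Cluckers and I.~Halupczok, Approximations and Lipschitz continuity in $p$-adic semi-algebraic and subanalytic geometry, \emph{Selecta Math.} 18 (2012).

\bibitem{CHR} R.~Cluckers, I.~Halupczok and S.~Rideau-Kikuchi, Hensel minimality I, \emph{Forum Math. Pi} 10 (2022).

\bibitem{CHRV} R.~Cluckers, I.~Halupczok, S.~Rideau-Kikuchi and F.~Vermeulen, Hensel minimality II: Mixed characteristic and a diophantine application, \emph{Forum Math. Sigma} 11 (2023); arXiv:2104.09475.

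\bibitem{CM} R.~Cluckers and F.~Martin, A definable $p$-adic analogue of Kirszbraun's theorem on extensions of Lipschitz maps, \emph{J. Inst. Math. Jussieu} 17 (2018), 39--57.

\bibitem{CD} P.~Cubides Kovacsics and F.~Delon, Definable completeness of $P$-minimal fields and applications, \emph{J. Math. Log.} 22 (2022); arXiv:2007.07521.

\bibitem{CN} P.~Cubides Kovacsics and K.~H.~Nguyen, An example of a $P$-minimal structure without definable Skolem functions, arXiv:1605.00945.

\bibitem{DH} L.~Darni\`ere and I.~Halupczok, Cell decomposition and classification of definable sets in $p$-optimal fields, \emph{J. Symb. Log.} 82 (2017).

\bibitem{vdD} L.~van den Dries, Dimension of definable sets, algebraic boundedness and Henselian fields, \emph{Ann. Pure Appl. Logic} 45 (1989).

\bibitem{HM} D.~Haskell and D.~Macpherson, A version of o-minimality for the $p$-adics, \emph{J. Symb. Log.} 62 (1997).

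\bibitem{Kir} M.~D.~Kirszbraun, \"Uber die zusammenziehende und Lipschitzsche Transformationen, \emph{Fund. Math.} 22 (1934).

\bibitem{Kui} T.~Kuijpers, Lipschitz extensions of definable $p$-adic functions, \emph{Math. Log. Q.} 61 (2015), 151--158.

\bibitem{Now1} K.~J.~Nowak, H\"older and Lipschitz continuity of functions definable over Henselian rank one valued fields, arXiv:1702.03463.

\bibitem{Now2} K.~J.~Nowak, Extension of Lipschitz maps definable in Hensel minimal structures, arXiv:2204.05900.

\end{thebibliography}

\end{document}
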